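# On the Mirsky–Newman Theorem for Uniform Covers of $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that finitely many cosets of finite-index subgroups of $\mathbb Z^d$, not all equal to $\mathbb Z^d$, cover every point exactly $m$ times. If $d=1$, two of the subgroups must coincide. Feldman, Propp and Robins showed that this fails for $d\ge3$, already with $m=1$, and asked about partitions of the plane. We prove that it fails for multiple covers of the plane: $\mathbb Z^2$ has an exact $m$-cover by cosets of pairwise distinct subgroups of arbitrarily large index when $m=13$ and whenever $m\ge2268$. For $m=13$ only the primes $2$ and $3$ divide the indices, and one prime never suffices. The case $m=1$ is not settled here.

*2020 Mathematics Subject Classification.* Primary 11B25; Secondary 05B45, 11H06, 52C20.

## 1. Introduction

By a *sublattice* of $\mathbb Z^d$ we mean a subgroup of finite index. For a finite system
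$$\mathcal A=\{a_i+L_i\}_{i=1}^k \tag{1.1}$$
of cosets of sublattices, the *covering function* is
$$w_{\mathcal A}(x)=|\{1\le i\le k:\ x\in a_i+L_i\}|. \tag{1.2}$$
If $w_{\mathcal A}$ takes the constant value $m\ge1$, then $\mathcal A$ is a *uniform cover*, or an *exact $m$-cover*. It is *nontrivial* if some $L_i\ne\mathbb Z^d$. An exact $1$-cover is a *tiling*. We call $\mathcal A$ *translation-free* if $L_1,\dots,L_k$ are pairwise distinct.

Mirsky and Newman, and independently Davenport and Rado, proved that $\mathbb Z$ has no nontrivial translation-free tiling. The same holds for all uniform covers of $\mathbb Z$; see Porubský [P].

Feldman, Propp and Robins [FPR] extended the theorem to tilings of $\mathbb Z^d$ by Cartesian products of arithmetic progressions. Without that restriction they found, for every $d\ge3$, a translation-free tiling by four cosets. They left the plane open.

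**Question 1.1** ([FPR]). *Does $\mathbb Z^2$ have a nontrivial translation-free tiling?*

Borodzik, Nguyen and Robins [BNR] studied this question through the dual groups of the sublattices, and gave conditions that force a repetition.

The proof in [FPR], like the classical one, uses only that the Fourier coefficients of $w_{\mathcal A}$ at nontrivial characters vanish. This property characterizes uniform covers, so the question that corresponds to the method is the following.

**Question 1.2.** *Does $\mathbb Z^2$ have a nontrivial translation-free uniform cover?*

We have not seen Question 1.2 stated or answered in print. The plane is the only dimension in which the results above leave it undecided. We answer it affirmatively, for all but finitely many multiplicities $m$. Our covers have $m\ge13$, so **we do not answer Question 1.1**. They do show that the vanishing of the Fourier coefficients cannot by itself rule out a translation-free tiling.

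Our covers can also have arbitrarily large least index. By contrast, Duan, Ge, Wang, Wang and Xue [DGWWX] proved that the least index is bounded in covers of $\mathbb Z^d$ with pairwise distinct *indices*.

We use the following notation. The indicator function of $X\subseteq\mathbb Z^2$ is $1_X$. The *index* of a sublattice $L$, or of one of its cosets, is $[\mathbb Z^2:L]$. If
$$\mathbb Z^2/L\cong\mathbb Z/c\mathbb Z\times\mathbb Z/e\mathbb Z\quad\text{with } c\mid e,$$
then $c$ is the *content* and $e$ the *exponent* of $L$. Thus the index is $ce$, and $c=1$ exactly when the quotient is cyclic. Systems are joined by listing all their members, so that their covering functions add.

Our results are collected in the next theorem.

**Theorem 1.1.** *Let $n_0$ be any positive integer.*

(i) *$\mathbb Z^2$ has a translation-free exact $13$-cover whose indices all exceed $n_0$ and have no prime divisors other than $2$ and $3$.*

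(ii) *For every $m\ge2268$, $\mathbb Z^2$ has a translation-free exact $m$-cover whose indices all exceed $n_0$.*

(iii) *Let $p,q,r$ be distinct primes. Then $\mathbb Z^2$ has a translation-free uniform cover whose indices all exceed $n_0$ and have no prime divisors other than $p,q,r$, and whose contents have none other than $p,q$.*

(iv) *In every nontrivial translation-free uniform cover of $\mathbb Z^2$, at least two primes divide the product of the contents.*

By (iv), the number of primes dividing the indices in (i) is least possible, and so is the number dividing the contents in (iii).

Section 2 gives three lemmas on sublattices. In Section 3 we represent certain periodic functions in several ways that have no sublattice in common. In Section 4 we assemble these representations into uniform covers. The only deep result used is the sunflower bound quoted in Section 3, and it is needed only for (iii).

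## 2. Lemmas on Sublattices

**Lemma 2.1.** *Let $L$ and $L'$ be sublattices of $\mathbb Z^2$ with coprime indices $n$ and $n'$. Every coset of $L$ meets every coset of $L'$ in a coset of $L\cap L'$. The sublattice $L\cap L'$ has index $nn'$, its content is the product of the contents of $L$ and $L'$, and*
$$L=(L\cap L')+n\mathbb Z^2. \tag{2.1}$$

*Proof.* The index of $L+L'$ divides both $n$ and $n'$, so $L+L'=\mathbb Z^2$. Hence the natural map
$$\mathbb Z^2/(L\cap L')\longrightarrow\mathbb Z^2/L\times\mathbb Z^2/L'$$
is an isomorphism. This gives everything except (2.1). Multiplication by $n$ annihilates the first factor and is bijective on the second, which gives (2.1). ∎

*Remark 2.1.* Suppose that the index of $L$ is a power of a prime $r$ and that of $L'$ is prime to $r$. By Lemma 2.1, the sublattice $L\cap L'$ and the prime $r$ determine both $L$ and $L'$. We call $L$ the *$r$-part* of $L\cap L'$.

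The next identity is classical.

**Lemma 2.2.** *Let $L$ be a sublattice of $\mathbb Z^2$, let $u\in\mathbb Z^2$, and let $p$ be a prime. Then $L$ has exactly $p+1$ subgroups $K$ of index $p$, and*
$$\sum_K1_{u+K}=1_{u+L}+p\,1_{u+pL}. \tag{2.2}$$

*Proof.* These subgroups correspond to the lines through the origin in $L/pL\cong\mathbb F_p^2$. The origin lies on all $p+1$ lines, and any other point lies on exactly one. ∎

The plane has tilings of bounded multiplicity with arbitrarily large least index. The following explicit family is all we need.

**Lemma 2.3.** *Let $r$ be a prime and $k$ a positive integer. For $b\in\mathbb Z$ put*
$$C_{k,b}=\{(x,y)\in\mathbb Z^2:\ y\equiv b(1+rx)\ (\mathrm{mod}\ r^k)\},$$
$$M_{k,b}=\{(x,y)\in\mathbb Z^2:\ y\equiv rbx\ (\mathrm{mod}\ r^k)\}.$$
*Then $\mathbb Z^2/M_{k,b}$ is cyclic of order $r^k$, and $C_{k,b}=(0,b)+M_{k,b}$. The cosets $C_{k,b}$ with $0\le b<r^k$ partition $\mathbb Z^2$. Moreover,*
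$$M_{k,b}=M_{k,b'}\iff b\equiv b'\ (\mathrm{mod}\ r^{k-1}). \tag{2.3}$$

*Proof.* The homomorphism $(x,y)\mapsto y-rbx$ maps $\mathbb Z^2$ onto $\mathbb Z/r^k\mathbb Z$. Its kernel is $M_{k,b}$, and its fibre over $b$ is $C_{k,b}$.

Since $1+rx$ is invertible modulo $r^k$, each point $(x,y)$ lies in $C_{k,b}$ for exactly one residue $b$.

Finally, $M_{k,b}$ depends only on $rb$ modulo $r^k$. It contains $(1,rb)$, and this vector lies in $M_{k,b'}$ only if $rb\equiv rb'\pmod{r^k}$. This proves (2.3). ∎

## 3. On Systems with Equal Covering Functions

Let $\Lambda_1,\dots,\Lambda_4$ be the sublattices of index $3$ in $\mathbb Z^2$. For $z\in\mathbb Z^2$ define
$$h_z=1+4\cdot1_{z+3\mathbb Z^2}. \tag{3.1}$$

**Lemma 3.1.** *Let $z\in\mathbb Z^2$, and let $D$ be a coset of a sublattice $L$ whose index is a power of $2$. Let $K_1,K_2,K_3$ be the subgroups of index $2$ in $L$. Then $1_Dh_z$ is the covering function of each of the following:*

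(a) *a translation-free system of five cosets, whose sublattices are*
$$L\cap3\mathbb Z^2,\qquad L\cap\Lambda_j\quad(1\le j\le4);$$

(b) *a translation-free system of thirteen cosets, whose sublattices are*
$$2L,\quad 2L\cap3\mathbb Z^2,\quad K_i\cap3\mathbb Z^2,\quad 2L\cap\Lambda_j,\quad K_1\cap\Lambda_j\qquad(1\le i\le3,\ 1\le j\le4).$$

*Proof.* The sublattices in each list are distinct by Remark 2.1. Put $P=z+3\mathbb Z^2$ and $Q_j=z+\Lambda_j$. By Lemma 2.2,
$$\sum_{j=1}^41_{Q_j}=1+3\cdot1_P. \tag{3.2}$$

For (a), take $D\cap P$ and the four sets $D\cap Q_j$. By Lemma 2.1 these are cosets of the stated sublattices. By (3.2) their covering function is $1_D(1+4\cdot1_P)$.

For (b), write $D=u+L$, and put $X=u+2L$ and $D_i=u+K_i$. Lemma 2.2 gives
$$1_X+1_{D_1}+1_{D_2}+1_{D_3}=1_D+3\cdot1_X. \tag{3.3}$$
The set $E=D_1\setminus X$ is a coset of $2L$, and $E'=D\setminus D_1$ is a coset of $K_1$. They satisfy
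$$1_E+1_{E'}=1_D-1_X. \tag{3.4}$$
Take the thirteen cosets
$$X,\quad X\cap P,\quad D_i\cap P,\quad E\cap Q_j,\quad E'\cap Q_j\qquad(1\le i\le3,\ 1\le j\le4).$$
By (3.2)–(3.4), their covering function is
$$1_X+(1_D+3\cdot1_X)\,1_P+(1_D-1_X)(1+3\cdot1_P)=1_D(1+4\cdot1_P).$$
This is $1_Dh_z$, as required. ∎

For a finite set $\mathcal F$ of sublattices of $\mathbb Z^2$, write
$$f_{\mathcal F}=\sum_{L\in\mathcal F}1_L.$$
We next find disjoint sets $\mathcal F$ with the same function $f_{\mathcal F}$.

**Lemma 3.2.** *Let $N=231$. There are disjoint sets $\mathcal F_0,\mathcal F_1$ of sublattices containing $N\mathbb Z^2$ such that*
$$f_{\mathcal F_0}=f_{\mathcal F_1}\qquad\text{and}\qquad\sum_{L\in\mathcal F_0}[L:N\mathbb Z^2]=190.$$

*Proof.* Put $O=N\mathbb Z^2$. For $p\in\{3,7,11\}$, put $R_p=(N/p)\mathbb Z^2$, and let $\mathcal T_p$ be the set of subgroups of index $p$ in $R_p$. Lemma 2.2 gives
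$$f_{\mathcal T_p}=1_{R_p}+p\,1_O.$$
Set
$$\mathcal F_0=\mathcal T_{11}\cup\{R_3,R_7\},\qquad\mathcal F_1=\mathcal T_3\cup\mathcal T_7\cup\{R_{11},O\}.$$
The values of $[L:O]$ are $11,9,49$ on $\mathcal F_0$ and $3,7,121,1$ on $\mathcal F_1$, so the two sets are disjoint. Since $11=3+7+1$, both functions equal
$$11\cdot1_O+1_{R_3}+1_{R_7}+1_{R_{11}}.$$
The required sum is $12\cdot11+9+49=190$. ∎

For arbitrary primes we replace this explicit identity by a counting argument. Distinct sets $I_0,\dots,I_{r-1}$ form a *sunflower* if all their pairwise intersections are equal. We use the following form, due to Bell, Chueluecha and Warnke [BCW], of the theorem of Alweiss, Lovett, Wu and Zhang [ALWZ].

**Sunflower bound.** *There is an absolute constant $C$ such that, for all integers $r,s\ge2$, every family of more than $(Cr\log s)^s$ sets of size $s$ contains a sunflower of $r$ sets.*

Using sunflowers to obtain disjoint sets with equal sums is a known device; compare Erdős and Sárközy [ES].

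**Lemma 3.3.** *Let $p,q$ be distinct primes and let $r\ge2$. If $a$ is sufficiently large and $N=(pq)^a$, then there are pairwise disjoint nonempty sets $\mathcal F_0,\dots,\mathcal F_{r-1}$ of sublattices containing $N\mathbb Z^2$ such that*
$$f_{\mathcal F_0}=\dots=f_{\mathcal F_{r-1}}.$$

*Proof.* Let $W$ be the set of pairs $(c,e)$ of positive integers with $c\mid e\mid N$. Then
$$|W|=\Big(\frac{(a+1)(a+2)}2\Big)^2\ge\frac{a^4}4.$$
For $I\subseteq W$, let $\mathcal L(I)$ be the set of sublattices whose content and exponent form a pair in $I$. All these sublattices contain $N\mathbb Z^2$. Every pair $(c,e)\in W$ occurs, as $c\mathbb Z\times e\mathbb Z$ shows. Write $f_I=f_{\mathcal L(I)}$.

We bound the number of different functions $f_I$. The set $\mathcal L(I)$ is invariant under $\mathrm{GL}_2(\mathbb Z)$, and hence so is $f_I$. Every vector is $\mathrm{GL}_2(\mathbb Z)$-equivalent to some $(g,0)$. A sublattice containing $N\mathbb Z^2$ contains $(g,0)$ if and only if it contains $(\gcd(g,N),0)$. So $f_I$ is determined by its values at the $(a+1)^2$ points $(g,0)$ with $g$ a positive divisor of $N$.

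Every subgroup of $(\mathbb Z/N\mathbb Z)^2$ is generated by two elements, so these values are integers in $[0,N^4]$. The number of functions $f_I$ is therefore at most
$$(N^4+1)^{(a+1)^2}\le B^{a^3},\qquad\text{where } B=(pq)^{20}.$$

Take $a\ge4$ and $s=a^3$. The set $W$ has at least $(|W|/s)^s\ge(a/4)^s$ subsets of size $s$. Thus at least $(a/(4B))^s$ of these subsets give one and the same function.

For large $a$ we have $a/(4B)>Cr\log s$. These subsets then include a sunflower $I_0,\dots,I_{r-1}$; let $J$ be its common intersection. The sets $I_j\setminus J$ are pairwise disjoint. They are nonempty, because the $I_j$ are distinct and of equal size. The function $f_{I_j\setminus J}=f_{I_j}-f_J$ is independent of $j$. Hence we may take $\mathcal F_j=\mathcal L(I_j\setminus J)$. ∎

## 4. On Uniform Covers

**Theorem 4.1.** *For every positive integer $k_0$, there is a translation-free exact $13$-cover of $\mathbb Z^2$ all of whose indices have the form $2^\alpha3^\beta$ with $\alpha\ge k_0$ and $0\le\beta\le2$.*

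*Proof.* Fix $k\ge1$ and $z\in\mathbb Z^2$. We first construct a translation-free system $\mathcal A(k,z)$ with covering function $h_z$, in which the $2$-part of every sublattice has index between $2^k$ and $2^{k+3}$.

Apply Lemma 2.3 with $r=2$. For $0\le b<2^{k-1}$, put
$$M_b=M_{k,b},\qquad L_b=M_{k+1,b}.$$
The sublattices $M_b$ are distinct by (2.3). The sublattice $L_b$ has index $2$ in $M_b$. Since $\mathbb Z^2/L_b$ is cyclic, $M_b$ is the only subgroup of $\mathbb Z^2$ containing $L_b$ with index $2$. In particular the $L_b$ are distinct.

By (2.3), $C_{k,b+2^{k-1}}$ is a coset of $M_b$. It is therefore the union of two cosets $D'_b$ and $D''_b$ of $L_b$. The sets
$$C_{k,b},\quad D'_b,\quad D''_b\qquad(0\le b<2^{k-1})$$
partition $\mathbb Z^2$. Apply Lemma 3.1(a) to each $C_{k,b}$ and each $D'_b$, and Lemma 3.1(b) to each $D''_b$. Let $\mathcal A(k,z)$ consist of all the resulting cosets. Its covering function is $h_z$.

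The $2$-parts of its sublattices are as follows.

| Coset treated | $2$-part | Index of the $2$-part |
|---|---|---|
| $C_{k,b}$ | $M_b$ | $2^k$ |
| $D'_b$ | $L_b$ | $2^{k+1}$ |
| $D''_b$ | a subgroup of index $2$ in $L_b$ | $2^{k+2}$ |
| $D''_b$ | $2L_b$ | $2^{k+3}$ |

The index determines the row. We claim that within each row the $2$-part determines $b$. This is clear except in the third row.

Suppose that $K$ has index $2$ in both $L_b$ and $L_{b'}$, where $b\ne b'$. Then $K=L_b\cap L_{b'}$, so $L_b+L_{b'}$ contains each of $L_b$ and $L_{b'}$ with index $2$. Hence
$$M_b=L_b+L_{b'}=M_{b'},$$
a contradiction. This proves the claim.

Consequently, two members of $\mathcal A(k,z)$ with the same sublattice come from the same application of Lemma 3.1. Each application gives a translation-free system, so $\mathcal A(k,z)$ is translation-free.

Now let $z_0,\dots,z_8$ represent the cosets of $3\mathbb Z^2$, and join the nine systems
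$$\mathcal A(k_0+4t,\,z_t)\qquad(0\le t\le8).$$
For different $t$, the indices of the $2$-parts lie in disjoint ranges. So the joined system is translation-free. Its indices have the stated form, and by (3.1) its covering function is
$$\sum_{t=0}^8h_{z_t}=9+4\sum_{t=0}^81_{z_t+3\mathbb Z^2}=13.$$
The proof is complete. ∎

The next theorem turns the identities of Lemmas 3.2 and 3.3 into uniform covers.

**Theorem 4.2.** *Let $r$ be a prime, and let $N$ be a positive integer prime to $r$. Suppose that $\mathcal F_0,\dots,\mathcal F_{r-1}$ are pairwise disjoint nonempty sets of sublattices containing $N\mathbb Z^2$, and that*
$$f_{\mathcal F_0}=\dots=f_{\mathcal F_{r-1}}=f.$$
*Put*
$$m=\sum_{L\in\mathcal F_0}[L:N\mathbb Z^2]. \tag{4.1}$$
*Then, for every $k_0\ge1$, there is a translation-free exact $m$-cover of $\mathbb Z^2$ in which every sublattice has the form $M_{k,b}\cap L$ with $k\ge k_0$ and $L\in\mathcal F_0\cup\dots\cup\mathcal F_{r-1}$.*

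*Proof.* Let $v_0,\dots,v_{N^2-1}$ represent the cosets of $N\mathbb Z^2$. For $0\le t<N^2$, put $k=k_0+t$, and let $\mathcal A_t$ consist of the sets
$$C_{k,b}\cap(v_t+L)\qquad\big(0\le b<r^k,\ \ L\in\mathcal F_{\lfloor b/r^{k-1}\rfloor}\big). \tag{4.2}$$
The index of $L$ divides $N^2$ and is thus prime to $r$. By Lemma 2.1, the set (4.2) is a coset of $M_{k,b}\cap L$.

The cosets $C_{k,b}$ partition $\mathbb Z^2$, and all the sets $\mathcal F_j$ give the same function $f$. Hence
$$w_{\mathcal A_t}(x)=f(x-v_t).$$
For each $x\in\mathbb Z^2$ and $L\in\mathcal F_0$, exactly $[L:N\mathbb Z^2]$ of the points $x-v_t$ lie in $L$. Joining the systems $\mathcal A_t$ therefore gives an exact $m$-cover.

It remains to recover $t$, $b$ and $L$ from the sublattice $M_{k,b}\cap L$. By Remark 2.1 it determines $M_{k,b}$ and $L$. The index of $M_{k,b}$ gives $k$, and hence $t$. By (2.3), $M_{k,b}$ gives $b$ modulo $r^{k-1}$. Since the $\mathcal F_j$ are disjoint, $L$ gives $\lfloor b/r^{k-1}\rfloor$. So $b$ is determined, and the cover is translation-free. ∎

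**Corollary 4.1.** *For every $m\ge2268$, $\mathbb Z^2$ has translation-free exact $m$-covers with arbitrarily large least index.*

*Proof.* Theorem 4.1 gives such covers of multiplicity $13$. Lemma 3.2 and Theorem 4.2, with $r=2$, give such covers of multiplicity $190$.

The numbers $13$ and $190$ are coprime and $12\cdot189=2268$. So $m=13u+190v$ for some nonnegative integers $u$ and $v$. Choose $u$ covers of the first kind and $v$ of the second, one after another, so that the least index of each exceeds the prescribed bound and all indices used before it. Joining them gives the required cover. ∎

**Corollary 4.2.** *Part* (iii) *of Theorem 1.1 holds.*

*Proof.* Apply Theorem 4.2 to the sets supplied by Lemma 3.3, with $r^{k_0}>n_0$. The index of $M_{k,b}\cap L$ is $r^k[\mathbb Z^2:L]$, and $[\mathbb Z^2:L]$ divides a power of $pq$. Since $M_{k,b}$ has content $1$, Lemma 2.1 shows that $M_{k,b}\cap L$ has the same content as $L$. ∎

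Finally we show that two primes are needed. The proof uses the usual character identity, as in [FPR] and [BNR], followed by a divisibility argument.

**Theorem 4.3.** *Let $(1.1)$ be a nontrivial uniform cover of $\mathbb Z^2$. Suppose that the contents $c_1,\dots,c_k$ of $L_1,\dots,L_k$ all lie in $\{1,p,p^2,\dots\}$ for one prime $p$. Then $L_i=L_j$ for some $i\ne j$.*

*Proof.* For a sublattice $L$, put
$$L^\perp=\{\theta\in(\mathbb Q/\mathbb Z)^2:\ \theta\cdot x=0\text{ for all }x\in L\}.$$
This group is isomorphic to $\mathbb Z^2/L$, and it determines $L$.

Let $e>1$ be the largest exponent of the $L_i$. Choose $\theta$ of order $e$ in one of the groups $L_i^\perp$, and put
$$I=\{1\le i\le k:\ \theta\in L_i^\perp\}.$$
Every $L_i$ with $i\in I$ has exponent $e$, and hence index $c_ie$. Average $w_{\mathcal A}(x)\exp(2\pi\sqrt{-1}\,\theta\cdot x)$ over a common period. Since $w_{\mathcal A}$ is constant and $\theta\ne0$, we obtain
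$$\sum_{i\in I}\frac{\zeta_i}{c_ie}=0,\qquad\text{where }\zeta_i=\exp(2\pi\sqrt{-1}\,\theta\cdot a_i). \tag{4.3}$$

Let $i\in I$. The group $L_i^\perp$ has $c_i^2$ elements annihilated by $c_i$. It therefore contains the whole subgroup $\Gamma_i$ of elements of $(\mathbb Q/\mathbb Z)^2$ annihilated by $c_i$. As $c_i\mid e$, the intersection $\langle\theta\rangle\cap\Gamma_i$ has order $c_i$. So $\langle\theta\rangle+\Gamma_i$ has order $c_ie$, and
$$L_i^\perp=\langle\theta\rangle+\Gamma_i.$$
Thus, for $i\in I$, the content $c_i$ determines $L_i$.

Suppose that the $L_i$ are distinct. Then the $c_i$ with $i\in I$ are distinct powers of $p$. Let $c_j$ be the largest of them. Multiplying (4.3) by $c_je/p$ gives
$$\frac{\zeta_j}{p}=-\sum_{i\in I\setminus\{j\}}\frac{c_j}{pc_i}\,\zeta_i.$$
The right side is an algebraic integer. The left side is not, since $\zeta_j$ is a root of unity. This contradiction proves the theorem. ∎

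Parts (i)–(iv) of Theorem 1.1 follow from Theorem 4.1, Corollary 4.1, Corollary 4.2 and Theorem 4.3, respectively.

*Remark 4.1.* A uniform cover (1.1) of $\mathbb Z^2$ has multiplicity $\sum_{i=1}^k[\mathbb Z^2:L_i]^{-1}$. By Theorem 4.1, any proof that $\mathbb Z^2$ has no nontrivial translation-free tiling must use the size of this sum, or the disjointness of the cosets. It must use a property that fails for exact $13$-covers, even when only the primes $2$ and $3$ divide the indices.

We close with two problems. The first contains Question 1.1.

**Problem 4.1.** *Find the least $m$ for which $\mathbb Z^2$ has a nontrivial translation-free exact $m$-cover.* By Theorem 4.1, it is at most $13$.

**Problem 4.2.** *Can the primes $2$ and $3$ in Theorem 1.1(i) be replaced by any two distinct primes, if the multiplicity may depend on them?*
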